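# A short proof of existence for the 2D Euler equations with sources and sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravin and Sueur constructed distributional, renormalized and symmetrized vanishing viscosity solutions of the planar Euler equations with sources and sinks. We obtain all three from one argument, valid for every $p\in[1,\infty]$. We pass to the weak limit in the linear solution operators, and one two-point test function shows that the limit is an $L^2$ isometry. Renormalization, continuity in time and strong convergence follow. No DiPerna–Lions theory and no trace theory for transport equations is used. At $p=1$ the conclusion is stronger than the known one.

## 1. The theorem

### Setting

Let $F\subset\mathbb R^2$ be a smooth bounded connected domain, with outer normal $n$ and boundary curves $\Gamma_0,\dots,\Gamma_N$. Write $\Gamma=\partial F$. The curve $\Gamma_0$ is the outer one. The others are divided into sources, with union $\Gamma^+$, and sinks, with union $\Gamma^-$. The prescribed normal velocity $g$ satisfies
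$$
g\le0\text{ on }\Gamma^+,\qquad g\ge0\text{ on }\Gamma^-,\qquad g=0\text{ on }\Gamma_0,\qquad \int_\Gamma g(t)=0. \tag{1}
$$
The initial vorticity $\omega^{in}$, the entering vorticity $\omega^+$ and the initial circulations $c_i^{in}$ are given. The unknowns are the vorticity $\omega$ and the exiting vorticity $\omega^-$. They determine the velocity through
$$
v=v_g+K[\omega]+\sum_{i=1}^Nc_iX_i, \tag{2}
$$
$$
c_i(t)=c_i^{in}-\int_0^t\!\!\int_{\Gamma_i}g\,\omega^\pm\qquad(\Gamma_i\subset\Gamma^\pm). \tag{3}
$$
Here $v_g$ is the gradient of a harmonic function with Neumann data $g$. The fields $K[\omega]$ and $X_i$ are divergence free and tangent to $\Gamma$. The field $K[\omega]=\int_FK(\cdot,z)\omega(z)\,dz$ has curl $\omega$ and no circulation around the holes. The smooth field $X_i$ has zero curl and circulation $\delta_{ij}$ around $\Gamma_j$ for $j\ge1$. We orient $\Gamma$ by $n^\perp$.

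Define the *input* and *output* sets
$$
I_t=(\{0\}\times F)\cup((0,t)\times\Gamma^+),\qquad O_t=(\{t\}\times F)\cup((0,t)\times\Gamma^-).
$$
Both carry the measure $\mu$, equal to $dx$ on the time slice and to $|g|\,ds\,dt$ on the lateral part. The data form one function $f=(\omega^{in},\omega^+)$ on $I_t$. The pair $(\omega(t),\omega^-)$ is one function on $O_t$, which we also call $\omega$.

Put $D=\partial_t+v\cdot\nabla$. We say that $\rho$ *solves the transport equation with data $h$* if
$$
\int_{O_t}\rho\varphi\,d\mu-\int_{I_t}h\varphi\,d\mu=\int_0^t\!\!\int_F\rho\,D\varphi \tag{4}
$$
for every $t$ and every $\varphi(t,x)$ smooth up to the boundary. Finally, put
$$
H_\varphi(x,z)=\tfrac12\big(\nabla\varphi(x)\cdot K(x,z)+\nabla\varphi(z)\cdot K(z,x)\big).
$$

**Theorem.** *Let $1\le p\le\infty$. Let $g\in L^1_{loc}([0,\infty);L^1(\Gamma))$ satisfy (1), and let $f\in L^p(I_T)$ for every $T$. There is a pair $(\omega,\omega^-)$, with velocity given by (2)–(3), that has the following properties.*

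**(a) Continuity and conservation.** *We have $\omega\in C([0,\infty);L^p(F))$, in the weak-$*$ sense if $p=\infty$. For all $t$ and $1\le q\le p$,*
$$\|\omega\|_{L^q(O_t)}=\|f\|_{L^q(I_t)}.$$

**(b) Renormalized solution.** *For every bounded continuous $\beta$, the function $\beta(\omega)$ solves (4) with data $\beta(f)$.*

**(c) Distributional solution.** *If $p>4/3$ and $g\in L^1_{loc}([0,\infty);W^{1-1/p,p}(\Gamma))$, then $\omega$ solves (4) with data $f$.*

**(d) Symmetrized solution.** *For every smooth $\varphi$ such that $\varphi(t,\cdot)$ is constant on each $\Gamma_i$,*
$$
\begin{aligned}
\int_{O_t}\omega\varphi\,d\mu-\int_{I_t}f\varphi\,d\mu={}&\int_0^t\!\!\int_F\omega\Big(\partial_t\varphi+\sum_ic_iX_i\cdot\nabla\varphi\Big)\\
&+\int_0^t\!\!\iint_{F\times F}H_\varphi\;\omega\otimes\omega+\int_0^t\!\!\int_F\omega\,v_g\cdot\nabla\varphi .
\end{aligned}\tag{5}
$$
*All integrals converge absolutely if $g\,\partial_n\varphi\in L^1_tL^\infty_x$, in particular for every such $\varphi$ if $g\in L^1_tL^\infty_x$. Otherwise the last term means $\lim_\nu\int_0^t\int_F\omega_\nu v_g\cdot\nabla\varphi$, with $\omega_\nu$ as in (e), and this limit exists.*

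**(e) Vanishing viscosity.** *There are a sequence $\nu\to0$, approximate data $g_\nu$ and $f_\nu=(\omega_\nu^{in},\omega_\nu^+)$, and solutions of*
$$
\partial_t\omega_\nu+v_\nu\cdot\nabla\omega_\nu=\nu\Delta\omega_\nu,\qquad
\nu\partial_n\omega_\nu=(\omega_\nu-\omega_\nu^+)g_\nu\mathbf 1_{\Gamma^+},\qquad\omega_\nu(0)=\omega_\nu^{in}, \tag{6}
$$
*coupled to (2)–(3), such that $\sup_{t\le T}\|\omega_\nu-\omega\|_{L^q(O_t)}\to0$ for every $T$ and every finite $q\le p$.*

### Previous results

Yudovich [Y] introduced the model and constructed classical solutions. Mamontov and Uvarovskaya [MU] obtained distributional solutions for $p>4/3$.

The main theorem of Bravin and Sueur [BS, Theorem 1, made precise in Theorems 2–4] gives limits of the same system (6). They are distributional solutions for $p>4/3$, renormalized solutions for $p>1$, and symmetrized solutions for $p=1$. Bravin [B] extended this to moving domains by the same method. I know of no other proof of the full theorem.

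That proof uses:

- smooth viscous solutions, built by induction on Sobolev order and Schauder's theorem;
- the DiPerna–Lions theory [DL] and an adaptation of Boyer's trace and uniqueness theory [Bo], combined with the duality method of Crippa and Spirito [CS];
- separate compactness arguments for $p>4/3$, for $1<p\le4/3$ and for $p=1$, the last with a weighted de la Vallée Poussin lemma.

In the whole plane, renormalization at $p=1$ is due to Crippa, Nobili, Seis and Spirito [CNSS], who use optimal transport and singular integral theory. Bravin [B, §3] remarks that it is not clear how to extend their result to flows with sources and sinks.

### What is new

Here the viscous problem is solved by a contraction, and there is one compactness argument for all $p$. The transport theory is replaced by Proposition 3, which is proved from scratch.

The proof also gives more. At $p=1$ we obtain renormalization, strong continuity, equality in (a) and strong convergence. This settles Bravin's question for fixed domains. It also retains the pointwise inflow condition that the symmetrized formulation loses. Parts (a), (b) and (e) need no Sobolev regularity of $g$.

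The last sentence of (d) needs a comment. Theorem 4 of [BS] is printed with $g\in L^1_tL^1_x$. But $v_g\cdot\nabla\varphi$ has boundary values $g\,\partial_n\varphi$, so for unbounded $g$ the last integral in (5) has no a priori meaning. The proof in [BS] invokes their Proposition 2, which assumes $g\in L^1_tW^{1-1/q,q}_x$ with $q>2$, hence $g\in L^1_tL^\infty_x$. The need for bounded $v_g$ is also noted in [B]. Part (d) contains this case with ordinary integrals, and it gives the term a meaning for every integrable $g$. I do not claim that the term converges absolutely for unbounded $g$.

### Borrowed ideas and tools

Testing whether a two-point motion stays on the diagonal comes from Le Jan and Raimond [LR, §6]. The logarithmic weight comes from Crippa and De Lellis [CD], and its use with a "regular plus small" splitting from Bouchut and Crippa [BC]. The backward viscous equation is used in [CS, BS]. Crippa and Stefani [CSt] replace Calderón–Zygmund theory by pointwise kernel bounds in Yudovich's theory. The symmetrization is that of Delort and Schochet [D, S].

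Besides basic functional analysis, we use these classical facts.

1. Elliptic regularity for the Dirichlet and Neumann problems. In (c) only, we also use $\|v_g\|_{W^{1,p}}\le C\|g\|_{W^{1-1/p,p}}$ for $1<p<\infty$.
2. The Riemann map of a smooth Jordan domain extends to a diffeomorphism of the closures [P, §3.3].
3. The jump formula for the single layer potential, stated below, and the bound $\sup_{x\in F}\int_\Gamma|(x-z)\cdot n(z)|\,|x-z|^{-2}ds_z<\infty$ [F, Ch. 3].
4. Lions' theorem [Br, Theorem 10.9]. Let $a_t$ be measurable, uniformly bounded bilinear forms on $H^1$ with $a_t(\phi,\phi)\ge\nu\|\nabla\phi\|_2^2$. For $\ell\in L^2_t(H^1)'$ and initial data in $L^2$, the equation $\partial_t\rho+a_t(\rho,\cdot)=\ell$ has a unique solution in $L^2_tH^1\cap H^1_t(H^1)'\subset C_tL^2$.

In Sections 2–4 we fix $T$ and write $Q=(0,T)\times F$.

## 2. The velocity

**Lemma 1.** *We have $v_g=\int_\Gamma J(\cdot,z)g(z)\,ds_z$ for a kernel $J$. With $r=|x-z|$, both $k=K$ and $k=J$ satisfy*
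$$
|k(x,z)|\le C/r,\qquad|\nabla_xk(x,z)|\le C/r^2,\qquad|k(x,z)\cdot n(x)|\le C\ \text{ for }x\in\Gamma. \tag{7}
$$
*If $\varphi$ is constant on each $\Gamma_i$, then*
$$
|H_\varphi|\le C\|\varphi\|_{C^2},\qquad|v_g\cdot\nabla\varphi|\le C\|\varphi\|_{C^2}\|g\|_{L^1(\Gamma)}+C\|g\,\partial_n\varphi\|_{L^\infty(\Gamma)}. \tag{8}
$$

*Proof.* **The kernel $J$.** For smooth $g$, the potential $-\frac1\pi\int_\Gamma g(z)\log r\,ds_z$ has normal derivative $g+\int_\Gamma\kappa(\cdot,z)g(z)\,ds_z$, where
$$\kappa(x,z)=-\frac{(x-z)\cdot n(x)}{\pi r^2}$$
is smooth on $\Gamma\times\Gamma$. Subtracting the solution of the Neumann problem with data $\kappa(\cdot,z)$ minus its mean gives
$$J(x,z)=-\frac{x-z}{\pi r^2}+\text{a smooth kernel}.$$
This formula extends $v_g$ to integrable $g$, and it gives (7). The second bound in (8) follows from $\nabla\varphi(x)=\partial_n\varphi(z)\,n(z)+O(r)$ and fact 3.

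**The kernel $K$.** Let $G$ be the symmetric Dirichlet Green function, with $\Delta_xG=\delta_z$. Let $\zeta_i$ be harmonic with boundary values $\mathbf 1_{\Gamma_i}$. By Green's formula,
$$K(x,z)=\nabla_x^\perp G(x,z)-\sum_{i\ge1}\zeta_i(z)X_i(x).$$
Let $\Phi_i$ map the side of $\Gamma_i$ containing $F$, in the Riemann sphere, conformally onto the unit disc. Put $E_i(x,z)=1-\Phi_i(x)\overline{\Phi_i(z)}$ and $e_i=1-|\Phi_i|^2$. On $\bar F$, the function $e_i$ is comparable to the distance to $\Gamma_i$, and
$$
|E_i|^2=|\Phi_i(x)-\Phi_i(z)|^2+e_i(x)e_i(z)\ge r^2/C. \tag{9}
$$
We claim that
$$
2\pi G=\log r-\sum_{i=0}^N\log|E_i|+R,\qquad R\in C^\infty(\bar F\times\bar F). \tag{10}
$$
Indeed, $R(\cdot,z)$ is harmonic, and for $x\in\Gamma_j$ it equals
$$\log\Big|\frac{\Phi_j(x)-\Phi_j(z)}{x-z}\Big|+\sum_{i\ne j}\log|E_i(x,z)|.$$
This is smooth on $\Gamma_j\times\bar F$: the complex difference quotient does not vanish, and all its derivatives are bounded by Taylor's formula. Elliptic regularity gives (10). Now (9) and (10) give the first two bounds in (7), and $K\cdot n=0$ on $\Gamma$.

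For $H_\varphi$, let $Z=\nabla^\perp\varphi$ and $\mathcal Z=Z(x)\cdot\nabla_x+Z(z)\cdot\nabla_z$. Up to a bounded term, $2H_\varphi=-\mathcal ZG$. Since $Z$ is Lipschitz, $\mathcal Z\log r$ is bounded. Since $Z$ is also tangent to $\Gamma$, we have $|Z\cdot\nabla e_i|\le Ce_i$. Then (9) gives $\big|\mathcal Z|E_i|^2\big|\le C|E_i|^2$. So $\mathcal ZG$ is bounded by (10), with a constant linear in $\|\varphi\|_{C^2}$. ∎

Call $v$ *admissible* if it has the form (2), where $g$ satisfies (1) and
$$\xi=(\omega,g,c)\in L^1\big(0,T;L^1(F)\times L^1(\Gamma)\times\mathbb R^N\big).$$
No evolution equation is assumed. By (7), $\|v\|_{L^1(Q)}\le C\|\xi\|$.

**Lemma 2.** *An admissible field has the following two properties.*

**(A)** *There are functions $U_\delta\ge0$ with $\|U_\delta\|_{L^1(Q)}=o(|\log\delta|)$ as $\delta\to0$ such that, for a.e. $t$ and all $x,y$ outside a null set,*
$$|v(t,x)-v(t,y)|\le(\delta+|x-y|)\big(U_\delta(t,x)+U_\delta(t,y)\big).$$

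**(B)** *There are smooth $\chi_\varepsilon:\bar F\to[0,1]$, vanishing on $\Gamma^-$, such that $\chi_\varepsilon\to1$ pointwise in $F$ and $\int_Q(v\cdot\nabla\chi_\varepsilon)_+\to0$.*

*Proof.* We first prove two bounds that are linear in $\|\xi\|$ and do not use the sign of $g$.

Let $\ell=|x-y|$ and $a=\min(|x-z|,|y-z|)$. The points $x$ and $y$ are joined in $\bar F$ by a path of length at most $C\ell$. If $\ell/a$ is small, use the gradient bound in (7) along this path. Otherwise use the size bound. This gives
$$
|k(x,z)-k(y,z)|\le\frac{C\ell}{a(a+\ell)}\le\frac{C(\delta+\ell)}{a(a+\delta)}.
$$
Hence the inequality in (A) holds with
$$
U_\delta(x)=C\Big(\int_F\frac{|\omega(z)|\,dz}{r(r+\delta)}+\int_\Gamma\frac{|g(z)|\,ds_z}{r(r+\delta)}+|c|\Big).
$$
By Fubini's theorem, for $\delta<1/2$,
$$\|U_\delta\|_{L^1(Q)}\le C|\log\delta|\,\|\xi\|. \tag{11}$$

Let $d$ be the distance to $\Gamma^-$. Take a smooth nondecreasing $\theta$ with $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$, and put $\chi_\varepsilon=\theta(d/\varepsilon)$ for small $\varepsilon$. Suppose $d(x)<\varepsilon$. If $r\ge2\varepsilon$, compare $x$ with its nearest boundary point in (7) to get
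$$|k(x,z)\cdot\nabla d(x)|\le C(1+\varepsilon/r^2).$$
If $r<2\varepsilon$, use the bound $C/r$. The strip $\{d<\varepsilon\}$ meets a disc of radius $2^j\varepsilon$ in area at most $C2^j\varepsilon^2$. Summing over dyadic annuli gives $\int_{\{d<\varepsilon\}}|k\cdot\nabla d|\,dx\le C\varepsilon$, and therefore
$$\int_Q|v\cdot\nabla\chi_\varepsilon|\le C\|\xi\|. \tag{12}$$

Now write $\xi=\xi'+\xi''$, where $\xi'$ is smooth, $g'$ satisfies (1), and $\|\xi''\|\le\eta$. This is possible because mollification in time and arclength preserves (1). The field $v'$ associated with $\xi'$ is Lipschitz in $x$, uniformly in $t$. By (11), the inequality in (A) holds for some $U_\delta$ with norm at most $C_\eta+C\eta|\log\delta|$.

On $\Gamma^-$ we have $v'\cdot\nabla d=-g'\le0$, so $(v'\cdot\nabla\chi_\varepsilon)_+\le C_\eta\mathbf 1_{\{d<\varepsilon\}}$. By (12), the integral in (B) is at most $C_\eta\varepsilon+C\eta$. Since $\eta$ is arbitrary, (A) and (B) follow. ∎

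## 3. The two-point argument

A *Markov solution operator* for $v$ is a linear map $S$ that assigns to each $h\in L^\infty(I_T)$ a bounded solution $Sh$ of (4), such that $S1=1$ and $Sh\ge0$ whenever $h\ge0$.

Taking $\varphi=1$ in (4) gives $\int_{O_t}Sh=\int_{I_t}h$. Since $|Sh|\le S|h|$, the restriction $S_th=(Sh)|_{O_t}$ depends only on $h|_{I_t}$. Both $S_t$ and its adjoint $S_t^*$ are positive and preserve constants and integrals. They are therefore contractions in every $L^q$.

**Proposition 3.** *If $v$ is admissible and $S$ is a Markov solution operator for $v$, then $S_t^*:L^2(O_t)\to L^2(I_t)$ is an isometry for every $t$.*

*Proof.* **Step 1: the two-point measure.** Let $Y=[0,T]\times\bar F$. There is a positive measure $\pi_t$ on $Y\times Y$ such that
$$
\int\varphi\otimes\psi\,d\pi_t=\int_{I_t}S_t^*\varphi\;S_t^*\psi\,d\mu\qquad(\varphi,\psi\in C(Y)). \tag{13}
$$
To construct it, take continuous partitions of unity $(\theta_j)$ with mesh tending to zero and points $a_j\in\operatorname{supp}\theta_j$. Then take a weak limit of the measures $\sum_{j,l}\langle S_t^*\theta_j,S_t^*\theta_l\rangle\,\delta_{(a_j,a_l)}$.

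Both marginals of $\pi_t$ equal $\mu|_{O_t}$. Hence (13) remains true when one of the two functions is only in $L^1(O_t)$.

**Step 2: its evolution.** Set $D\varphi=0$ on the lateral boundary, and extend functions on $I_s$ by zero. Since (4) holds for all $h$,
$$
S_t^*\varphi=\varphi+\int_0^tS_s^*(D\varphi)\,ds\qquad\text{on }I_t.
$$
This is a Bochner integral in the separable space $L^1(I_T)$, because the integrand is weakly measurable and has norm at most $\|D\varphi(s)\|_{L^1(F)}$. The right side is absolutely continuous in $t$ at almost every point of $I_T$. Apply the product rule to two such expressions and integrate over $I_t$. For $W=\varphi\otimes\psi$ this gives
$$
\int W\,d\pi_t=\int_{I_t}W(a,a)\,d\mu(a)+\int_0^t\!\!\int(D_1+D_2)W\,d\pi_s\,ds, \tag{14}
$$
where $D_j$ is $D$ acting on the $j$-th point. Polynomials are dense in $C^1$, and $v$ is integrable against the marginals. So (14) holds for every smooth $W$.

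**Step 3: no mass leaves the diagonal.** Consider the part of $\pi_t$ on the diagonal of $(\{t\}\times F)^2$. It is dominated by the marginal, so it has the form $m_t(x)\,dx$ with $0\le m_t\le1$. With $\chi=\chi_\varepsilon$ from (B), apply (14) to
$$
W=\chi(x)\chi(y)\,w_\delta(x-y),\qquad w_\delta(z)=\frac{\log(\delta^2+|z|^2)}{\log\delta^2}.
$$
As $\delta\to0$, the functions $w_\delta(x-y)$ converge boundedly to $\mathbf 1_{\{x=y\}}$, and
$$|\nabla w_\delta(z)|\le\frac{2}{|\log\delta|\,(\delta+|z|)}.$$
Since $\chi=0$ on $\Gamma^-$, only pairs with $x,y\in F$ contribute to the integrals against $\pi_s$. By (A) and the formula for the marginals, the terms in which a derivative falls on $w_\delta$ are bounded by
$$
\int_0^t\!\!\int_{\{x,y\in F\}}|\nabla w_\delta(x-y)|\,|v(x)-v(y)|\,d\pi_s\,ds\le\frac{4\|U_\delta\|_{L^1(Q)}}{|\log\delta|}\longrightarrow0.
$$
Dominated convergence in the other terms gives
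$$
\int_Fm_t\chi^2=\int_{I_t}\chi^2\,d\mu+\int_0^t\!\!\int_Fm_s\,v\cdot\nabla\chi^2 .
$$
The same identity holds with $1$ in place of $m$, because $S1=1$. Subtracting,
$$
\int_F(1-m_t)\chi_\varepsilon^2=\int_0^t\!\!\int_F(1-m_s)\,v\cdot\nabla\chi_\varepsilon^2\le2\int_Q(v\cdot\nabla\chi_\varepsilon)_+ .
$$
Letting $\varepsilon\to0$ and using (B), we get $m_t=1$. Thus the diagonal accounts for the whole marginal over $F$. In other words, $\pi_t$-almost everywhere, the two points coincide whenever one of them lies in $\{t\}\times F$.

**Step 4: conclusion.** Take $W=\varphi\otimes\varphi$ in (14). By Step 3, and then by (4) with $\rho=1$,
$$
\|S_t^*\varphi\|_{L^2(I_t)}^2=\int_{I_t}\varphi^2\,d\mu+\int_0^t\!\!\int_F2\varphi\,D\varphi=\int_{O_t}\varphi^2\,d\mu .
$$
Smooth functions are dense in $L^2(O_t)$, so $S_t^*$ is an isometry. ∎

## 4. Viscous solutions and their limits

### The linear problem

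Let $\nu>0$, and let $g$ be smooth and satisfy (1). Let $v$ be bounded, with $\operatorname{div}v=0$ and $v\cdot n=g$ in the weak sense. Let $h$ be a bounded Borel function on $I_T$. The variational form of (6) with data $h$ is
$$
\langle\partial_t\rho,\phi\rangle+\int_F(\nu\nabla\rho-\rho v)\cdot\nabla\phi+\int_{\Gamma^-}g\rho\phi=\int_{\Gamma^+}|g|h\phi,\qquad\rho(0)=h(0,\cdot), \tag{15}
$$
for all $\phi\in H^1(F)$. The associated quadratic form is $\nu\|\nabla\phi\|_2^2+\frac12\int_\Gamma|g|\phi^2$. So Lions' theorem gives a unique solution $\rho=S^\nu h$. On $\Gamma^-$ we take its ordinary $H^1$ trace. This solution satisfies (4) with the extra term $-\nu\int_0^t\int_F\nabla\rho\cdot\nabla\varphi$ on the right. Also $S^\nu1=1$.

Let $\beta\in C^2$ be convex with bounded second derivative. Testing (15) with $\beta'(\rho)$ gives
$$
\frac d{dt}\int_F\beta(\rho)+\nu\int_F\beta''(\rho)|\nabla\rho|^2+\int_{\Gamma^-}g\beta(\rho)=\int_{\Gamma^+}|g|\big(\beta(\rho)+\beta'(\rho)(h-\rho)\big)\le\int_{\Gamma^+}|g|\beta(h).
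$$
First choose $\beta\ge0$ vanishing exactly on $[\inf h,\sup h]$, and then approximate $|s|^q$. We obtain
$$
\inf h\le S^\nu h\le\sup h,\qquad\|S^\nu h\|_{L^q(O_t)}\le\|h\|_{L^q(I_t)},\qquad2\nu\|\nabla S^\nu h\|_{L^2(Q)}^2\le\|h\|_{L^2(I_T)}^2. \tag{16}
$$

Fix $t$. The reversed field $-v(t-s,x)$ defines a problem of the same kind, with sources and sinks interchanged. Its solution operator $\tilde S^\nu$, read in the original time variable, maps functions on $O_t$ to functions on $I_t$. Test the equation of $\rho=S^\nu h$ with $\tilde\rho=\tilde S^\nu\tilde h$, test the equation of $\tilde\rho$ with $\rho$, and subtract. The diffusion terms cancel, and $\int_Fv\cdot\nabla(\rho\tilde\rho)=\int_\Gamma g\rho\tilde\rho$. What remains is
$$
\int_{O_t}(S^\nu h)\,\tilde h\,d\mu=\int_{I_t}h\,(\tilde S^\nu\tilde h)\,d\mu. \tag{17}
$$

### The nonlinear problem

**Lemma 4.** *For smooth $g$ satisfying (1) and bounded data $h$, the system (15), (2), (3) has a unique bounded solution on $[0,T]$.*

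*Proof.* Let $|h|\le M$. Given $v$, solve (15), and let $\mathcal V(v)$ be the velocity obtained from the solution through (2)–(3). By (16) and (7), $|\mathcal V(v)|\le A$ with $A$ independent of $v$. So $\mathcal V$ maps the nonempty closed set
$$\{v\in L^2(Q):\ |v|\le A,\ \operatorname{div}v=0,\ v\cdot n=g\}$$
into itself. For two fields in this set, the difference $w=\rho_1-\rho_2$ of the solutions satisfies
$$
\frac12\frac d{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2+\frac12\int_\Gamma|g|w^2=\int_F\rho_2(v_1-v_2)\cdot\nabla w\le\nu\|\nabla w\|_2^2+\frac{M^2}{4\nu}\|v_1-v_2\|_2^2.
$$
Consequently,
$$
\|\mathcal V(v_1)(t)-\mathcal V(v_2)(t)\|_2^2\le C\|w\|_{L^2(O_t)}^2\le C'\int_0^t\|v_1-v_2\|_2^2 .
$$
Thus $\mathcal V$ is a contraction in $L^2(Q,e^{-\lambda t}dx\,dt)$ for large $\lambda$. ∎

### The limit operator

Consider a sequence $\nu\to0$ and pairs $(v_\nu,g_\nu)$ as in the linear problem, with solution operators $S^\nu$. Assume that
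$$
g_\nu\to g\ \text{ in }L^1((0,T)\times\Gamma),\qquad t\mapsto\|v_\nu(t)\|_{L^1(F)}\ \text{ is uniformly integrable}. \tag{18}
$$
Formulas (16) and (17) involve the measure $\mu_\nu$ built from $g_\nu$. It converges to $\mu$ in total variation. So for uniformly bounded functions we may replace $\mu_\nu$ by $\mu$, with an error $o(1)$ that is uniform in $t$. From now on, norms on $I_t$ and $O_t$ refer to $\mu$.

**Lemma 5.** *There is a subsequence along which, for every bounded Borel $h$, the functions $S^\nu h$ converge weak-$*$ to a limit $Sh$. The convergence holds in $L^\infty(F)$ uniformly in $t$, and in $L^\infty((0,T)\times\Gamma^-,\mu)$.*

*The operator $S$ is linear and positive, satisfies $S1=1$, and extends to a contraction $L^q(I_t)\to L^q(O_t)$ for all $q$ and $t$. If $v_\nu\to v$ in $L^1(Q)$, then $S$ is a Markov solution operator for $v$.*

*Proof.* For smooth $\phi$, (15) and (16) give
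$$
\Big|\int_F\big(S^\nu h(t)-S^\nu h(s)\big)\phi\Big|\le C_{h,\phi}\Big(\int_s^t\big(\|v_\nu\|_1+\|g_\nu\|_1\big)+\sqrt{\nu(t-s)}\Big).
$$
The Arzelà–Ascoli theorem, weak-$*$ compactness and a diagonal argument give convergence for a countable set of bounded $h$ that is dense in $L^1(I_T)$. The case $q=1$ of (16) extends the convergence to all bounded $h$. The properties of $S$ follow by passing to the limit in (16) and in the weak formulation, whose viscous term is $O(\sqrt\nu)$. ∎

**Proposition 6.** *Suppose in addition that $v_\nu\to v$ in $L^1(Q)$, where $v$ is admissible. Then:*

1. *$S(\beta(h))=\beta(Sh)$ for every $h\in L^1(I_T)$ and every bounded continuous $\beta$.*
2. *For bounded $h$ and $q<\infty$, we have $Sh\in C([0,T];L^q(F))$ and $\sup_t\|S^\nu h-Sh\|_{L^q(O_t)}\to0$.*

*Proof.* Fix $t$ and apply Lemma 5 to the reversed fields. A further subsequence gives a Markov solution operator $\tilde S$ for $-v(t-s,x)$. This field is admissible, with $\Gamma^+$ and $\Gamma^-$ interchanged. Passing to the limit in (17) gives $S_t=\tilde S_t^*$. By Proposition 3,
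$$\|Sh\|_{L^2(O_t)}=\|h\|_{L^2(I_t)}. \tag{19}$$

If $h$ is an indicator function, then $0\le Sh\le1$ and
$$\int_{O_t}Sh\,(1-Sh)=\int_{I_t}(h-h^2)=0.$$
So $Sh$ is an indicator function. Since $S$ is linear and $S1=1$, it maps finite partitions to finite partitions. This proves assertion 1 for simple functions. The general case follows by approximation in $L^1$.

Let $h$ be bounded. Both $Sh$ and $(Sh)^2=S(h^2)$ are weakly continuous in time, so $Sh\in C([0,T];L^2(F))$. By (16) and (19),
$$
\|S^\nu h-Sh\|_{L^2(O_t)}^2\le2\int_{O_t}(Sh-S^\nu h)\,Sh\,d\mu+o(1).
$$
The right side tends to zero uniformly in $t$. Indeed, the test functions $Sh(t)$ and $\mathbf 1_{(0,t)\times\Gamma^-}Sh$ range over compact subsets of $L^1$, so Lemma 5 applies uniformly to them. All the functions are uniformly bounded, so the exponent $2$ can be replaced by any finite $q$. ∎

## 5. Proof of the theorem

**Approximation.** Let $f_\nu$ be $f$ truncated at the levels $\pm\nu^{-1/4}$. Choose smooth $g_\nu$ satisfying (1) with
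$$\|g_\nu-g\|_{L^1((0,1/\nu)\times\Gamma)}\le e^{-1/\nu}.$$
With this choice, $\mu_\nu$ may be replaced by $\mu$, up to $o(1)$, even for functions bounded by a power of $1/\nu$.

Lemma 4 gives global solutions $(\omega_\nu,v_\nu)$ of (6). Let $S^\nu$ be the linear solution operator of the field $v_\nu$, so that $\omega_\nu=S^\nu f_\nu$. By (16) with $q=1$ and by (7),
$$\|v_\nu(t)\|_{L^1(F)}\le C_T\big(1+\|g_\nu(t)\|_{L^1(\Gamma)}\big)\qquad(t\le T).$$
Hence (18) holds. Apply Lemma 5, with a diagonal argument over $T\in\mathbb N$, and define
$$\omega=Sf.$$
Let $v$ be the velocity given by (2)–(3). It is admissible.

**Convergence of the velocities.** For bounded $h$ and finite $q\le p$, linearity and (16) give
$$
\limsup_{\nu\to0}\,\sup_{t\le T}\|\omega_\nu-S^\nu h\|_{L^q(O_t)}\le\|f-h\|_{L^q(I_T)},\qquad\sup_{t\le T}\|\omega-Sh\|_{L^q(O_t)}\le\|f-h\|_{L^q(I_T)}. \tag{20}
$$
Let $h\to f$ in $L^1$. By Lemma 5, $\omega_\nu\rightharpoonup\omega$ weakly in $L^1(O_t)$ for every $t$. In particular, the circulations converge pointwise and boundedly on $[0,T]$.

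The operator $K$ is compact on $L^1(F)$. Indeed, by (7), cutting off its kernel near the diagonal approximates it in norm by operators with continuous kernels. So $K[\omega_\nu(t)]\to K[\omega(t)]$ in $L^1(F)$ for every $t$, boundedly. Also $v_{g_\nu}\to v_g$ in $L^1(Q)$. Therefore $v_\nu\to v$ in $L^1(Q)$, and Proposition 6 applies.

**Proof of (b).** We have $\beta(\omega)=S(\beta(f))$, and this solves (4) with data $\beta(f)$.

**Proof of (a) and (e).** Taking $\varphi=1$ in (b) shows that $\omega$ on $O_t$ and $f$ on $I_t$ have the same distribution. So their norms are equal. Assertion 2 of Proposition 6 and (20) give (e), and they also give $\omega\in C([0,T];L^q(F))$ for finite $q\le p$. If $p=\infty$, continuity in $L^1$ and the uniform bound give weak-$*$ continuity.

**Proof of (c).** Let $p>4/3$. By (7) and Young's inequality, $K$ maps $L^p$ into $L^4$. By fact 1 and the Sobolev embedding, $v_g\in L^1(0,T;L^4)$. Hence $\omega v\in L^1(Q)$. In (b), let $\beta$ be the truncation at $\pm M$, and let $M\to\infty$ by dominated convergence.

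**Proof of (d).** Since $\omega_\nu$ is bounded, Fubini's theorem gives
$$\int_F\omega_\nu K[\omega_\nu]\cdot\nabla\varphi=\iint_{F\times F}H_\varphi\;\omega_\nu\otimes\omega_\nu.$$
So $\omega_\nu$ satisfies (5) with its own data, up to the viscous term. By (16), that term is $O(\nu^{1/4})$. Replacing $g_\nu$ by $g$, both in the measure and in $v_{g_\nu}$, costs $O(\nu^{-1/4}e^{-1/\nu})$.

By (e), the convergence of the circulations, and the bound on $H_\varphi$ in (8), every term except the last converges to its counterpart in (5). Hence the last term converges too. If $g\,\partial_n\varphi\in L^1_tL^\infty_x$, then $v_g\cdot\nabla\varphi\in L^1_tL^\infty_x$ by (8). In that case (e) identifies the limit with the absolutely convergent integral $\int_0^t\int_F\omega\,v_g\cdot\nabla\varphi$. ∎

Finally, (3) and the identity $\int_{O_t}\omega=\int_{I_t}f$ show that $\int_F\omega(t)-\sum_ic_i(t)$ is constant. This is the conservation of the circulation along $\Gamma_0$ recorded in [BS].
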